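\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dgnb}{dgnb}

\begin{document}

\title[Simple groups in the CLI hierarchy]{Simple groups in the hierarchy of non-archimedean CLI Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Wang arranged the non-archimedean CLI Polish groups into the classes $\alpha$-CLI and L-$\alpha$-CLI, and proved that these classes are distinct. We strengthen their theorem by constructing, for $\alpha<\omega_1$,
\begin{enumerate}
\item a simple L-$\alpha$-CLI group with no nontrivial continuous homomorphism to any $\alpha$-CLI group; and
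\item if $\alpha\ge2$, a simple $\alpha$-CLI group with no nontrivial continuous homomorphism to any L-$\beta$-CLI group with $\beta<\alpha$.
\end{enumerate}
The range in (2) is optimal. It follows that their question on embeddings into products has a negative answer for every $\alpha>0$. We also show that some $2$-CLI group cannot be built from countable groups by any transfinite iteration of closed subgroups, countable products and open overgroups, and we characterize the closed subgroups of simple $\alpha$-CLI groups.
\end{abstract}
\maketitle

\section{Introduction}

A Polish group is called {\it non-archimedean} when its open subgroups form a basis at the identity, and {\it CLI} when its topology comes from a complete left-invariant metric. It is {\it TSI} when the metric can be taken invariant on both sides. We call a group {\it simple} if it is nontrivial and has no proper nontrivial normal subgroup, closed or not.

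Malicki \cite{Mal} used ranks of orbit trees to show that the CLI groups form a coanalytic non-Borel class. Ding and Wang \cite{DW} turned such ranks into an increasing hierarchy
$$0\text{-CLI},\quad \text{L-}0\text{-CLI},\quad 1\text{-CLI},\quad \text{L-}1\text{-CLI},\quad 2\text{-CLI},\quad\dots$$
of classes of non-archimedean Polish groups, indexed by the countable ordinals. They proved that it is proper: each class contains a group that lies in no earlier class \cite[Theorem 1.4]{DW}. Allison and Panagiotopoulos \cite{AP} defined $\alpha$-balanced groups, which stratify all CLI Polish groups, and proved properness for these classes and for the associated classification problems. A non-archimedean Polish group is $\alpha$-CLI iff it is $(1+\alpha)$-balanced \cite[Theorem 1.1]{DW2}.

The examples of \cite{DW} are assembled from groups of lower levels, and each nontrivial one of positive rank has nontrivial quotients at lower levels. At the bottom this is unavoidable: by Gao and Xuan \cite{GX}, every $1$-CLI group is a closed subgroup of a countable product of L-$0$-CLI groups. Ding and Wang asked whether, for $0<\alpha<\omega_1$, every $(\alpha+1)$-CLI group is likewise a closed subgroup of a countable product of L-$\alpha$-CLI groups \cite[Question 4.8]{DW}.

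In this article we show that, with the single exception of the $1$-CLI groups, every level above the trivial one contains a group that is invisible from all lower levels.

\begin{theorem}\label{main}
Let $\alpha<\omega_1$.
\begin{enumerate}
\item[(1)] There is a simple L-$\alpha$-CLI group $L_\alpha$ such that every continuous homomorphism from $L_\alpha$ to an $\alpha$-CLI group is trivial.
\item[(2)] If $\alpha\ge2$, there is a simple $\alpha$-CLI group $M_\alpha$ such that every continuous homomorphism from $M_\alpha$ to an L-$\beta$-CLI group with $\beta<\alpha$ is trivial.
\end{enumerate}
\end{theorem}

By the theorem of Gao and Xuan, clause (2) fails for $\alpha=1$. The group $M_{\alpha+1}$ gives the following.

\begin{corollary}
The answer to \cite[Question 4.8]{DW} is negative for every $0<\alpha<\omega_1$.
\end{corollary}

One might still hope to reach every group by applying the operations in that question more often. Let $\mathcal C$ be the smallest isomorphism-closed class of non-archimedean Polish groups that contains the trivial group, is closed under closed subgroups and countable products, and contains every group that has an open subgroup in $\mathcal C$. All groups in $\mathcal C$ are CLI. The class contains every L-$1$-CLI group. It also contains the examples of \cite{DW}, and hence groups of arbitrarily high rank.

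\begin{theorem}\label{class}
For $2\le\alpha<\omega_1$, the group $M_\alpha$ can be chosen so that every continuous homomorphism from $M_\alpha$ to a group in $\mathcal C$ is trivial. In particular, $\mathcal C$ does not contain all $2$-CLI groups.
\end{theorem}

Every countable group embeds in a countable simple group (see, e.g., \cite{Hall}). Our last theorem determines how far this extends to $\alpha$-CLI groups. Here $T^X_{\mathcal G}$ is the orbit tree of \cite{DW}, recalled in Section 2.

\begin{theorem}\label{embed}
Let $1\le\alpha<\omega_1$ and let $K$ be an $\alpha$-CLI group.
\begin{enumerate}
\item[(1)] $K$ is isomorphic to a closed subgroup of a simple L-$\alpha$-CLI group.
\item[(2)] $K$ is isomorphic to a closed subgroup of a simple $\alpha$-CLI group iff $K$ has a faithful continuous action on a countable discrete space $X$ with $\rho(T^X_{\mathcal G})<\omega\cdot\alpha$.
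\end{enumerate}
For every such $\alpha$, some $\alpha$-CLI group fails the condition in {\rm(2)}.
\end{theorem}

The simple groups in Section 3 are modelled on the groups of Neretin (see \cite{Kap}), Nekrashevych \cite{Nek} and Brin \cite{Brin}, and the last step in the proof of simplicity is Higman's commutator argument \cite{Hig}. The permutation groups in Section 4 are related to Houghton's groups \cite{Hou} and to the groups of convergent sequences studied in \cite{DZ}. Our computations use the rank function of \cite{AP}.

\section{Preliminaries}

All topological groups below have a basis at the identity consisting of open subgroups. They are not assumed to be Hausdorff, but the terms $\alpha$-CLI and L-$\alpha$-CLI always refer to Polish groups. We write $V\le_oG$ if $V$ is an open subgroup of $G$. A {\it $G$-space} is a countable discrete space with a continuous action of $G$, and $G_{(x)}$ denotes the stabilizer of $x$. The group of finitely supported even permutations of $X$ is $\Alt(X)$.

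Let $G$ be a non-archimedean Polish group. As in \cite{DW}, $\dgnb(G)$ is the set of decreasing sequences $\mathcal G=(G_n)$ of open subgroups that begin with $G_0=G$ and form a basis at the identity. For a $G$-space $X$, the tree $T^X_{\mathcal G}$ consists of the pairs $(n,C)$ where $C$ is a $G_n$-orbit with more than one point. It is ordered by $(n,C)<(m,D)$ iff $n<m$ and $C\supseteq D$. If $T_s$ is the part of a tree $T$ consisting of $s$ and the nodes above it, then
$$\rho(T_s)=\sup\{\rho(T_t):t>s\}+1,\qquad\rho(T)=\sup\{\rho(T_s):s\in T\},$$
with the value $\infty$ for ill-founded trees.

Let $X(\mathcal G)$ be the disjoint union of the spaces $G/G_n$, and put $\rho(\mathcal G)=\rho(T^{X(\mathcal G)}_{\mathcal G})$. Then $G$ is CLI iff $\rho(\mathcal G)<\omega_1$ \cite[Corollary 3.13]{DW}. The group is {\it $\alpha$-CLI} if $\rho(\mathcal G)\le\omega\cdot\alpha$, and {\it L-$\alpha$-CLI} if $\rho(\mathcal G)<\omega\cdot(\alpha+1)$. We use the following results of \cite[Theorems 1.1--1.3]{DW}:
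\begin{enumerate}
\item[(a)] the $0$-CLI, L-$0$-CLI and $1$-CLI groups are the trivial, discrete and TSI ones, respectively;
\item[(b)] a group is L-$\alpha$-CLI iff it has an open $\alpha$-CLI subgroup;
\item[(c)] closed subgroups and countable products of $\alpha$-CLI groups are $\alpha$-CLI.
\end{enumerate}

The next definition is that of \cite{AP}, restricted to subgroups.

\begin{definition}
Let $G$ be a topological group and $U,V\le_oG$. Put $\rk(V,U)=0$ if $U\subseteq V$. For an ordinal $\delta>0$, put $\rk(V,U)\le\delta$ if there is $O\le_oG$, called a {\it witness}, such that
$$\rk(gVg^{-1},O)<\delta\quad\text{for all }g\in U.$$
If no ordinal works, put $\rk(V,U)=\infty$. We write $\rk_\theta$ when the topology $\theta$ has to be specified.
\end{definition}

The rank does not increase if $V$ is enlarged or $U$ is shrunk, it is invariant under simultaneous conjugation, and
$$\rk(V\cap V',U)\le\max\{\rk(V,U),\rk(V',U)\}$$
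\cite[Proposition 2.3]{AP}. In particular, an open subgroup of a witness is a witness.

\begin{lemma}\label{transfer}
Let $V\mapsto V^*$ be an inclusion-preserving map from the open subgroups of $G$ to those of $G'$. Suppose that for all $U,V\le_oG$ and $u\in U^*$ there are $g_1,\dots,g_r\in U$ with
$$\Big(\bigcap_{i}g_iVg_i^{-1}\Big)^*\subseteq uV^*u^{-1}.$$
Then $\rk(V^*,U^*)\le\rk(V,U)$ for all $U,V\le_oG$.
\end{lemma}

\begin{proof}
We use induction on $\delta=\rk(V,U)$, the case $\delta=0$ being clear. Let $O$ be a witness and $u\in U^*$. Then $\rk(\bigcap_ig_iVg_i^{-1},O)<\delta$, so $\rk(uV^*u^{-1},O^*)<\delta$ by the inductive hypothesis. Hence $O^*$ witnesses $\rk(V^*,U^*)\le\delta$.
\end{proof}

\begin{corollary}\label{maps}
We have $\rk(V^*,U^*)\le\rk(V,U)$ in each of these cases:
\begin{enumerate}
\item[(1)] $V^*=\phi^{-1}(V)$, where $\phi:G'\to G$ is a continuous homomorphism;
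\item[(2)] $V^*=\overline{q(V)}$, where $q:G\to G'$ is a homomorphism for which all these closures are open;
\item[(3)] $V^*=C(2^\omega,V)$, in the group $G'=C(2^\omega,G)$ of continuous maps with the uniform topology.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{transfer}. In (1), take $g_1=\phi(u)$. In (2), take $g_1\in U$ with $q(g_1)\in uV^*$. In (3), take finitely many $g_i\in U$ such that the cosets $g_iV$ cover the compact set $u(2^\omega)$.
\end{proof}

By (1) and (2), ranks of subgroups of an open subgroup can be computed inside that subgroup.

Call a $G$-space $X$ {\it $\alpha$-short} if $\rho(T^X_{\mathcal G})<\omega\cdot\alpha$. The next lemma shows that this does not depend on $\mathcal G$. Clause (1) and the computation behind it are due to Ding and Wang \cite[Section 3]{DW2}.

\begin{lemma}\label{dictionary}
Let $G$ be a non-archimedean Polish group and $\alpha<\omega_1$.
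\begin{enumerate}
\item[(1)] $G$ is $\alpha$-CLI iff $\rk(V,G)<1+\alpha$ for all $V\le_oG$.
\item[(2)] A $G$-space $X$ is $\alpha$-short iff there are $U\le_oG$ and $\beta<\alpha$ such that $\rk(G_{(x)},U)<1+\beta$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_n(x)$ be the rank of the part of $T^X_{\mathcal G}$ that starts at $(n,G_n\cdot x)$, with $r_n(x)=0$ if $G_n$ fixes $x$. This is never a limit ordinal. We show by induction on $\beta$ that
\begin{equation}\label{dict}
r_n(x)\le\omega\cdot\beta\iff\rk(G_{(x)},G_n)<1+\beta.
\end{equation}
The case $\beta=0$ and the limit case are immediate. Next, $r_n(x)\le\omega\cdot(\beta+1)$ iff $r_n(x)\le\omega\cdot\beta+k$ for some $k<\omega$. This holds iff there is $m\ge n$ with $r_m(x')\le\omega\cdot\beta$ for all $x'\in G_n\cdot x$. By the inductive hypothesis, the last condition says that some $G_m$ witnesses $\rk(G_{(x)},G_n)\le1+\beta$. This proves \eqref{dict}.

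For (1), take $X=X(\mathcal G)$ and $n=0$. For (2), note that $\rho(T^X_{\mathcal G})<\omega\cdot\alpha$ iff there are $\beta<\alpha$ and $m$ with $r_m(x)\le\omega\cdot\beta$ for all $x\in X$.
\end{proof}

A finite union of $\alpha$-short spaces is $\alpha$-short. By Corollary~\ref{maps}(1), an $\alpha$-short space remains so when the action is composed with a continuous homomorphism. If $G$ is $\alpha$-CLI and $\alpha\ge1$, then every transitive $G$-space is $\alpha$-short, since its tree has a non-limit rank that is at most $\omega\cdot\alpha$.

\section{Construction of simple groups}

Fix a non-archimedean CLI Polish group $G$, a sequence $(G_n)\in\dgnb(G)$, and a faithful $G$-space $Y$ with at least three points. Fix also invariant subsets $Y_0\subseteq Y_1\subseteq\cdots$ whose union is $Y$. From these data we build a simple group containing $G$.

A {\it portrait} is a family $a=(a_s)$ of elements of $G$, called {\it labels}, indexed by the words $s\in Y^{<\omega}$. It acts on $Y^{<\omega}$, and hence on $Y^\omega$, by
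$$a(\emptyset)=\emptyset,\qquad a(sy)=a(s)\,(a_s\cdot y).$$
Both actions are faithful. The portraits form a group with $(ab)_s=a_{b(s)}b_s$, and each of them permutes $Y_n^{<\omega}$.

\begin{definition}
Let $P$ be the group of portraits $a$ such that, for each $n$, we have $a_s\in G_n$ for all but finitely many $s\in Y_n^{<\omega}$. Put
$$P_n=\{a\in P:a_s\in G_n\text{ for all }s\in Y_n^{<\omega}\}.$$
An {\it $n$-pair} is a pair $(\Sigma,V)$ such that
\begin{enumerate}
\item[(1)] $\Sigma\subseteq Y_n^{<\omega}$ is finite, nonempty and closed under initial segments;
\item[(2)] $V\subseteq G_n$ is a finite intersection of stabilizers of points of $Y_n\sqcup G/G_n$;
\item[(3)] $V$ fixes every letter that occurs in a word of $\Sigma$.
\end{enumerate}
For an $n$-pair, put $P_n(\Sigma,V)=\{a\in P_n:a_s\in V\text{ for all }s\in\Sigma\}$.
\end{definition}

The elements of $P_n(\Sigma,V)$ fix every word in $\Sigma$, so they form a subgroup. It contains $P_m$ for large $m$, and $P_n=P_n(\{\emptyset\},G_n)$. We can {\it refine} an $n$-pair by adding any finite subset of $Y_n^{<\omega}$, with its initial segments, to $\Sigma$ and shrinking $V$ accordingly. This only shrinks $P_n(\Sigma,V)$.

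\begin{lemma}\label{conj}
Let $(\Sigma,V)$ be an $n$-pair, and let $a\in P$ satisfy $a_s\in G_n$ for all $s\in Y_n^{<\omega}\setminus\Sigma$. Put $V'=G_n\cap\bigcap_{s\in\Sigma}a_sVa_s^{-1}$. Then $(a\Sigma,V')$ is an $n$-pair and
$$P_n(a\Sigma,V')\subseteq aP_n(\Sigma,V)a^{-1}.$$
\end{lemma}

\begin{proof}
A letter occurring in $a\Sigma$ has the form $a_s\cdot y$ with $sy\in\Sigma$, so it is fixed by $a_sVa_s^{-1}$. Thus $(a\Sigma,V')$ is an $n$-pair.

Let $b\in P_n(a\Sigma,V')$ and $b'=a^{-1}ba$. Then $b'$ fixes each word of $\Sigma$, so it permutes $Y_n^{<\omega}\setminus\Sigma$. Moreover,
$$b'_s=(a_{b'(s)})^{-1}\,b_{a(s)}\,a_s.$$
If $s\in\Sigma$, this is $a_s^{-1}b_{a(s)}a_s\in V$. If $s\in Y_n^{<\omega}\setminus\Sigma$, all three factors lie in $G_n$. Hence $b'\in P_n(\Sigma,V)$.
\end{proof}

\begin{lemma}\label{Prank}
The groups $P_n$ form a basis at the identity for a Polish group topology on $P$. For every $n$-pair $(\Sigma,V)$ and $m\ge n$,
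$$\rk(P_n(\Sigma,V),P_m)\le\rk(V,G_m).$$
\end{lemma}

\begin{proof}
The $P_n$ decrease and have trivial intersection. By refinement and Lemma~\ref{conj}, every conjugate of $P_n$ contains some $P_m$. So we obtain a metrizable group topology.

We have $P_na=P_na'$ iff $G_na_s=G_na'_s$ for all $s\in Y_n^{<\omega}$. In particular, $P_n$ has countable index. Suppose $(a^k)$ is right-Cauchy in $P$. Then each $(a^k_s)_k$ is right-Cauchy in $G$, and it converges to some $a_s$ because $G$ is CLI. For each $n$ and all large $k$, we have $G_na_s=G_na^k_s$ for every $s\in Y_n^{<\omega}$. Hence $a\in P$ and $a^k\to a$. So $P$ is Polish.

We prove the inequality by induction on $\delta=\rk(V,G_m)$. If $\delta=0$, then $P_m\subseteq P_n(\Sigma,V)$. Otherwise let $G_l$, with $l\ge m$, be a witness. For $a\in P_m$, Lemma~\ref{conj} applies, and $a_s\in G_m$ for all $s\in\Sigma$. Hence $\rk(V',G_l)<\delta$. By the inductive hypothesis, $\rk(aP_n(\Sigma,V)a^{-1},P_l)<\delta$, so $P_l$ is a witness.
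\end{proof}

Let $W=C(2^\omega,P)$, which is a Polish group. Put $W_n=C(2^\omega,P_n)$ and $W_n(\Sigma,V)=C(2^\omega,P_n(\Sigma,V))$. We regard $W$ as a group of homeomorphisms of $Z=2^\omega\times Y^\omega$, by $f\cdot(\xi,\eta)=(\xi,f(\xi)(\eta))$. The {\it label of $f$ at $(\xi,r)$} is $f(\xi)_r$.

For $p\in2^{<\omega}$ and $s\in Y^{<\omega}$, the {\it box} $B=B(p,s)$ is the image of the map
$$\iota_B:Z\to Z,\qquad\iota_B(\xi,\eta)=(p\xi,s\eta).$$
The boxes form a basis for $Z$. A box is {\it proper} if it is not $Z$. For a homeomorphism $h$ of $Z$, let $h^B$ be $\iota_Bh\iota_B^{-1}$ on $B$ and the identity elsewhere. The following are immediate from the definitions:
\begin{equation}\label{copy}
(W_n)^B\subseteq W_n,\qquad\text{and}\qquad W^B\subseteq W_n\ \text{ if }s\notin Y_n^{<\omega}.
\end{equation}
For disjoint boxes $B$ and $C$, let $\pi_{B,C}$ be the involution that is $\iota_C\iota_B^{-1}$ on $B$, is $\iota_B\iota_C^{-1}$ on $C$, and is the identity elsewhere.

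\begin{definition}
Let $H$ be the group generated by $W$ and all the $\pi_{B,C}$. Let $\mathcal F_n$ be the family of subgroups of $H$ that contain $W_n(\Sigma,V)$ for some $n$-pair $(\Sigma,V)$.
\end{definition}

Checking on generators, we see that $H^B\subseteq H$ for every box $B$.

\begin{lemma}\label{filter}
The family $\mathcal F_n$ is invariant under conjugation by $W$. It is also invariant under conjugation by $\pi_{B,C}$ if $B=B(p,s)$ and $C=B(q,t)$ with $s,t\in Y_n^{<\omega}$.
\end{lemma}

\begin{proof}
Let $(\Sigma,V)$ be an $n$-pair and $f\in W$. Cover $f(2^\omega)$ by finitely many cosets $a^iP_n(\Sigma,V)$. By refinement and Lemma~\ref{conj}, each $a^iP_n(\Sigma,V)(a^i)^{-1}$ contains some $P_n(\Sigma_i,V_i)$. Then
$$fW_n(\Sigma,V)f^{-1}\supseteq W_n\Big(\bigcup_i\Sigma_i,\bigcap_iV_i\Big).$$

Now let $\pi=\pi_{B,C}$, and refine the pair so that $s,t\in\Sigma$. Put
$$\Sigma'=\Sigma\cup\{sr:tr\in\Sigma\}\cup\{tr:sr\in\Sigma\}.$$
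No new letters occur, so $(\Sigma',V)$ is an $n$-pair. Let $f\in W_n(\Sigma',V)$. Then $f$ preserves $B$ and $C$, so $f=e\,g^Bh^C$ with $e,g,h\in W$ and $e$ the identity on $B\cup C$. Hence $\pi f\pi=e\,g^Ch^B\in W$. The labels of $\pi f\pi$ are obtained from those of $f$ by exchanging the labels at $(p\xi,sr)$ and $(q\xi,tr)$ for all $\xi$ and $r$. Since $s,t\in Y_n^{<\omega}$, the choice of $\Sigma'$ gives $\pi f\pi\in W_n(\Sigma,V)$. Thus $\pi W_n(\Sigma,V)\pi\supseteq W_n(\Sigma',V)$.
\end{proof}

\begin{theorem}\label{Hrank}
The group $H$ has a Polish group topology in which $W$ is an open subgroup, and $G$ is isomorphic to a closed subgroup of $W$. Suppose moreover that $\alpha\ge1$, that $G$ is $\alpha$-CLI, and that every $Y_n$ is $\alpha$-short. Then:
\begin{enumerate}
\item[(1)] $W$ is $\alpha$-CLI, so $H$ is L-$\alpha$-CLI;
\item[(2)] if $Y_0=Y$, then $H$ is $\alpha$-CLI.
\end{enumerate}
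\end{theorem}

\begin{proof}
For each generator $h$ of $H$ and all large $n$, Lemma~\ref{filter} shows that $hW_nh^{-1}$ contains some $W_m$. So the $W_n$ form a basis at the identity for a group topology on $H$. Since $H$ is generated by the open Polish subgroup $W$ and countably many other elements, it is separable, and hence Polish.

Send $g\in G$ to the constant map whose value has label $g$ at the empty word and trivial labels elsewhere. This is a homomorphism under which the preimage of $W_n$ is $G_n$. So it is a topological embedding. Its image is Polish, and therefore closed.

Under the additional hypotheses, $Y_n\sqcup G/G_n$ is $\alpha$-short for each $n$. So there are $m\ge n$ and $\beta<\alpha$ with $\rk(V,G_m)<1+\beta$ for all $n$-pairs $(\Sigma,V)$. By Lemma~\ref{Prank} and Corollary~\ref{maps}(3), we have $\rk(F,W_m)<1+\beta$ for every $F\in\mathcal F_n$. All $W$-conjugates of $W_n$ lie in $\mathcal F_n$, so $\rk(W_n,W)\le1+\beta<1+\alpha$. If $Y_0=Y$, all $H$-conjugates of $W_n$ lie in $\mathcal F_n$, so $\rk(W_n,H)<1+\alpha$. Now apply Lemma~\ref{dictionary}(1).
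\end{proof}

\begin{theorem}\label{simple}
The group $H$ is simple.
\end{theorem}

\begin{proof}
For $B=B(p,s)$ and $i\in\{0,1\}$, write $Bi=B(pi,s)$. For $f\in W$, define $f|i\in W$ by $(f|i)(\xi)=f(i\xi)$. Then for every box $B$, including $B=Z$,
\begin{equation}\label{split}
f^B=(f|0)^{B0}\,(f|1)^{B1}.
\end{equation}

{\sl Step 1: for proper boxes $B,C$ there is $h\in H$ with $h\iota_B=\iota_C$. Consequently, $hg^Bh^{-1}=g^C$ for all $g\in H$.}

If $B$ and $C$ are disjoint, take $h=\pi_{B,C}$. So it suffices to connect any two proper boxes by a chain in which consecutive boxes are disjoint. The boxes $Z0$ and $Z1$ are disjoint, and every $B(p,s)$ with $p\ne\emptyset$ is disjoint from one of them. Finally, $B(\emptyset,s)$ with $s\neq\emptyset$ is disjoint from $B(0,y)$ for any letter $y\ne s(0)$.

{\sl Step 2: for every proper box $B$, the normal closure of $H^B$ is $H$.}

By Step 1, the normal closure contains $H^C$ for all proper $C$. By \eqref{split}, it contains $W$. If $C$ and $D$ are disjoint boxes, then
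\begin{equation}\label{swap}
\pi_{C,D}=\pi_{C0,D0}\,\pi_{C1,D1}.
\end{equation}
The two factors are the conjugates of $\pi_{C0,C1}\in H^C$ by $\pi_{C1,D0}$ and by $\pi_{C0,D1}$, respectively. So the normal closure contains $\pi_{C,D}$.

{\sl Step 3: $H$ is perfect.}

Write $\langle h\rangle$ for the image of $h$ in the abelianization of the abstract group $H$, in additive notation. By \eqref{swap}, $\pi_{C,D}$ is a product of two conjugate involutions, so $\langle\pi_{C,D}\rangle=0$. By Step 1 and \eqref{split}, for all $f\in W$ and all boxes $B$ we have
\begin{equation}\label{ab}
\langle f\rangle=\langle f^B\rangle=\langle f|0\rangle+\langle f|1\rangle.
\end{equation}
If $f$ is constant, this gives $\langle f\rangle=2\langle f\rangle$, so $\langle f\rangle=0$.

Now let $f\in W$ be arbitrary. For $p\in2^{<\omega}$ and $i\in\{0,1\}$, put
$$f_p(\xi)=f(p0^\omega)^{-1}f(p\xi),\qquad k_{pi}=f(p0^\omega)^{-1}f(pi0^\omega),$$
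and regard $k_{pi}$ as a constant element of $W$. Then $f_p|i=k_{pi}f_{pi}$. By uniform continuity, $f_p\to1$ and $k_p\to1$ as the length of $p$ tends to infinity.

Name three letters of $Y$ as $0,1,\#$. Define words $w(\emptyset)=\#$ and $w(pi)=i\,w(p)$. The boxes $C_p=B(\emptyset,w(p))$ are pairwise disjoint. By \eqref{copy}, the products of commuting elements
$$F=\prod_p(f_p)^{C_p},\qquad k=\prod_{p\ne\emptyset}(k_p)^{C_p}$$
converge in $W$, and $k$ is constant. We have
$$(F|0)^{B(\emptyset,0)}\,(F|1)^{B(\emptyset,1)}=\prod_{p\ne\emptyset}(k_pf_p)^{C_p}=k\,F\,\big((f_\emptyset)^{C_\emptyset}\big)^{-1}.$$
By \eqref{ab}, this yields $\langle F\rangle=\langle F\rangle-\langle f_\emptyset\rangle$. Since $f$ is a constant times $f_\emptyset$, we get $\langle f\rangle=0$.

{\sl Step 4.} Let $N$ be a normal subgroup of $H$ containing some $h\ne1$. Choose a box $B$ with $hB\cap B=\emptyset$. For $a,b\in H^B$, the element $ha^{-1}h^{-1}$ is supported in $hB$, so it commutes with $a$ and $b$. Hence $[a,b]=[[a,h],b]\in N$. By Step 3, $H^B\subseteq N$. By Step 2, $N=H$.
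\end{proof}

The next theorem gives Theorem~\ref{main}(1) and Theorem~\ref{embed}(1).

\begin{theorem}\label{L}
Let $\alpha<\omega_1$ and let $K$ be $\alpha$-CLI. There is an infinite simple L-$\alpha$-CLI group $L_\alpha$, with a closed subgroup isomorphic to $K$, such that
\begin{equation}\label{high}
\rk(V,L_\alpha)\ge1+\alpha\quad\text{for every proper }V\le_oL_\alpha.
\end{equation}
Every continuous homomorphism from $L_\alpha$ to an $\alpha$-CLI group is trivial.
\end{theorem}

\begin{proof}
We use induction on $\alpha$. Let $L_0$ be the discrete group $\Alt(\omega)$. For $\alpha>0$, the group $G=K\times\prod_{\beta<\alpha}L_\beta$ is $\alpha$-CLI. Take $Y=X(\mathcal G)$ and $Y_n=\bigsqcup_{k\le n}G/G_k$, and let $L_\alpha$ be the resulting group $H$. By Theorems~\ref{Hrank} and~\ref{simple}, it remains to check \eqref{high}.

Suppose $V$ is a proper open subgroup with $\rk(V,H)=1+\beta$ for some $\beta<\alpha$, and let $W_m$ be a witness. Choose $y\in Y\setminus Y_m$ and put $B=B(\emptyset,y)$. By \eqref{copy}, $\phi(g)=g^B$ defines a continuous injective homomorphism from $L_\beta\subseteq W$ into $W_m$. For every $h\in H$,
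$$\rk(\phi^{-1}(hVh^{-1}),L_\beta)\le\rk(hVh^{-1},W_m)<1+\beta.$$
By \eqref{high} for $L_\beta$, every conjugate of $V$ contains $\phi(L_\beta)$. So $V$ contains a nontrivial normal subgroup of $H$, which contradicts simplicity.

Finally, let $\psi$ be a continuous homomorphism from $L_\alpha$ to an $\alpha$-CLI group. The preimage $V$ of any open subgroup satisfies $\rk(V,L_\alpha)<1+\alpha$, so $V=L_\alpha$. Hence $\psi$ is trivial.
\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{embed}]
Suppose $X$ is a faithful $\alpha$-short $K$-space. Add three fixed points to obtain $Y$, and take $G=K$ and $Y_n=Y$. The resulting group $H$ is simple and $\alpha$-CLI.

Conversely, let $K$ be a closed subgroup of a simple $\alpha$-CLI group $S$, and let $V$ be a proper open subgroup of $S$. Then $S/V$ is a faithful $\alpha$-short $S$-space, and hence a faithful $\alpha$-short $K$-space.

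For the last assertion, take $K=\prod_{\beta<\alpha}(L_\beta)^\omega$, which is $\alpha$-CLI. Let $X$ be an $\alpha$-short $K$-space, with $U$ and $\beta$ as in Lemma~\ref{dictionary}(2). Then $U$ contains one of the factors $L_\beta$. By \eqref{high}, this factor fixes every point of $X$, so $X$ is not faithful.
\end{proof}

\section{Separation of the levels}

To prove Theorem~\ref{main}(2), we need an $\alpha$-CLI group that has a faithful $\alpha$-short space but no injective continuous homomorphism to a lower level. We obtain it from an operation on countable permutation groups.

Fix a countably infinite set $X$ and distinct points $x_0,x_1,x_2\in X$. Put $Y=\omega\times X$ and $S=\omega\times\{x_0,x_1,x_2\}$, and identify $(j,x_i)\in S$ with the number $3j+i$. Let $\sigma$ be the involution of $Y$ that exchanges $3j+2$ with $3j+3$ for every $j$ and fixes all other points.

A sequence $(\gamma_j)$ in $\Sym(X)$ acts on $Y$ by $(j,x)\mapsto(j,\gamma_j(x))$. For a subgroup $V$ of $\Sym(X)$, let $E_k(V)$ be the group of eventually constant sequences in $V$ with $\gamma_j=1$ for $j<k$. Let $t_j(\gamma)$ be the sequence that equals $1$ before position $j$ and equals $\gamma$ from position $j$ on.

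\begin{definition}
For a countable group $\Gamma\le\Sym(X)$, let $\Phi(\Gamma)\le\Sym(Y)$ be the countable group generated by $E_0(\Gamma)$, $E_0(\Alt(X))$, $\Alt(Y)$ and $\sigma$.
\end{definition}

\begin{lemma}\label{Econj}
Let $V\le\Gamma$, $k<\omega$ and $g\in\Phi(\Gamma)$. Then $gE_k(V)g^{-1}\supseteq E_k(V')$, where $V'$ is a finite intersection of $\Gamma$-conjugates of $V$ and stabilizers $\Gamma_{(x)}$.
\end{lemma}

\begin{proof}
By induction on word length, we may assume that $g$ is a generator. If $g=(\gamma_j)\in E_0(\Gamma)$, take $V'=\bigcap_j\gamma_jV\gamma_j^{-1}$. Any other generator is supported in $\omega\times F$ for some finite $F\subseteq X$. It then commutes with $E_k(V')$ for $V'=V\cap\bigcap_{x\in F}\Gamma_{(x)}$.
\end{proof}

A {\it filtration} of a countable permutation group $\Gamma$ is a decreasing sequence of subgroups $(\Gamma_n)$, with $\Gamma_0=\Gamma$, that is a basis at the identity for a group topology in which the point stabilizers are open. This topology is Hausdorff. Given a filtration of $\Gamma\le\Sym(X)$, we put
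\begin{equation}\label{filt}
\Delta_0=\Delta=\Phi(\Gamma),\qquad\Delta_{n+1}=E_n(\Gamma_n).
\end{equation}

\begin{lemma}\label{Drank}
The sequence $(\Delta_n)$ is a filtration of $\Delta$. Moreover:
\begin{enumerate}
\item[(1)] $\rk(\Delta_{(y)},\Delta_1)\le1$ and $\rk(\Delta_{(y)},\Delta)\le2$ for all $y\in Y$.
\item[(2)] Let $l\ge n$, and suppose that $\rk(V,\Gamma_l)<\delta$ whenever $V$ is a point stabilizer in $\Gamma$ or a conjugate of $\Gamma_n$. Then $\rk(g\Delta_{n+1}g^{-1},\Delta_{l+1})<\delta$ for all $g\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{Econj} shows that $(\Delta_n)$ defines a group topology. The row $\{j\}\times X$ is preserved by $\Delta_1$ and fixed pointwise by $\Delta_{j+2}$. So the stabilizers are open, and $\Delta_{j+2}$ witnesses $\rk(\Delta_{(y)},\Delta_1)\le1$ for each $y$ in this row. Then $\Delta_1$ witnesses $\rk(\Delta_{(y)},\Delta)\le2$.

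For (2), Lemma~\ref{Econj} gives $g\Delta_{n+1}g^{-1}\supseteq E_l(V')$ with $\rk(V',\Gamma_l)<\delta$. Lemma~\ref{transfer} applies to the map $V\mapsto E_l(V)$, since an eventually constant sequence has only finitely many terms. Hence $\rk(E_l(V'),E_l(\Gamma_l))<\delta$.
\end{proof}

\begin{lemma}\label{completion}
Suppose $\rk(\Delta_n,\Delta)<1+\alpha$ for all $n$. Then there are an $\alpha$-CLI group $D$, acting faithfully and continuously on $Y$, and an injective continuous homomorphism $q:\Delta\to D$. They can be chosen so that $Y$ is a $2$-short $D$-space and $\rk(D_{(y)},D)\le2$ for all $y\in Y$.
\end{lemma}

\begin{proof}
The two-sided completion $\hat\Delta$ is a non-archimedean Polish group, and the action on $Y$ extends continuously to it. Let $D$ be the quotient of $\hat\Delta$ by the kernel of this action, and let $q$ be the natural map. It is injective, since $\Delta$ acts faithfully. The groups $\overline{q(\Delta_n)}$ are open and form a basis at the identity, and $\overline{q(\Delta_0)}=D$. Now apply Corollary~\ref{maps}(2), Lemma~\ref{dictionary} and Lemma~\ref{Drank}(1).
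\end{proof}

Next we study coarser topologies on $\Delta$. For $V\le_o\Delta$, put
$$\partial V=\{\gamma\in\Gamma:t_j(\gamma)\in V\text{ for all large }j\}.$$
The operation $\partial$ preserves inclusions and finite intersections. We have $\partial\Delta=\Gamma$ and $\partial\Delta_{n+1}=\Gamma_n$, so $\partial V\le_o\Gamma$.

\begin{lemma}\label{derive}
Let $O\le_o\Delta$, and let $\theta$ be a group topology on $O$ coarser than the given one. Then the groups $\partial V$, for $\theta$-open $V\le O$, form a basis at the identity for a group topology $\partial\theta$ on $\partial O$. This topology is coarser than the one inherited from $\Gamma$, and for all $\theta$-open subgroups $U,V$,
$$\rk_{\partial\theta}(\partial V,\partial U)\le\rk_\theta(V,U).$$
\end{lemma}

\begin{proof}
Let $\gamma\in\partial U$, and choose $j$ with $g=t_j(\gamma)\in U$. For all $i\ge j$ and $\gamma'\in\Gamma$ we have $g\,t_i(\gamma')\,g^{-1}=t_i(\gamma\gamma'\gamma^{-1})$. Hence
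$$\partial(gVg^{-1})=\gamma(\partial V)\gamma^{-1}.$$
Taking $U=O$ shows that $\partial\theta$ is a group topology. The inequality follows from Lemma~\ref{transfer}.
\end{proof}

The next lemma is the reason for including $\sigma$.

\begin{lemma}\label{collapse}
Let $\theta$ be a group topology on $\Delta$ such that $\rk_\theta(V,\Delta)<\infty$ for all $\theta$-open subgroups $V$. Suppose $t_j(\gamma)\to1$ in $\theta$ for some $\gamma\in\Gamma\setminus\{1\}$. Then every $\theta$-open subgroup contains $\Alt(Y)$.
\end{lemma}

\begin{proof}
Put $\Gamma'=\Gamma\cdot\Alt(X)$. The set of $\gamma'\in\Gamma'$ with $t_j(\gamma')\to1$ is a nontrivial subgroup. It is normal in $\Gamma'$, because conjugation by each element of $t_0(\Gamma')\subseteq\Delta$ is $\theta$-continuous. Since $\Alt(X)$ is simple and has trivial centralizer in $\Sym(X)$, this subgroup contains the $3$-cycle $c=(x_0\,x_1\,x_2)$.

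Thus $c_j=t_j(c)t_{j+1}(c)^{-1}\to1$, and also $\sigma c_j\sigma\to1$. For $j\ge1$, these are $3$-cycles with supports
$$\{3j,3j+1,3j+2\}\quad\text{and}\quad\{3j-1,3j+1,3j+3\}.$$
A family of $3$-cycles whose supports form a connected hypergraph generates the alternating group of the union of the supports. So every $\theta$-open subgroup contains $\Alt(S')$ for some cofinite $S'\subseteq S$.

We claim that if $U,V$ are $\theta$-open subgroups with $\rk_\theta(V,U)<\infty$, and $S'\subseteq S$ is cofinite with $\Alt(S')\subseteq U$, then $\Alt(S')\subseteq V$. We use induction on $\rk_\theta(V,U)$, the case $0$ being clear. Let $O$ be a witness, and choose a cofinite $S''\subseteq S'$ with $\Alt(S'')\subseteq O$. By the inductive hypothesis, $\Alt(S'')\subseteq uVu^{-1}$ for all $u\in\Alt(S')$. The groups $u^{-1}\Alt(S'')u$ generate $\Alt(S')$, which proves the claim.

Taking $U=\Delta$, we see that the intersection of all $\theta$-open subgroups contains $\Alt(S)$. This intersection is normal in $\Delta$, so it contains $\Alt(Y)$.
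\end{proof}

We apply the operation $\Phi$ in two ways. First we apply it to the groups of Theorem~\ref{L}.

\begin{theorem}\label{Dbeta}
For $1\le\beta<\omega_1$, there is a $(\beta+1)$-CLI group $D_\beta$ with no injective continuous homomorphism to a $\beta$-CLI group. It has a faithful space $Y$ such that $\rk((D_\beta)_{(y)},D_\beta)\le2$ for all $y\in Y$.
\end{theorem}

\begin{proof}
Let $Q=L_\beta$, and choose $(Q_n)\in\dgnb(Q)$ such that $Q_1$ is $\beta$-CLI. By Theorem~\ref{L}, $Q_1\ne Q$. Since $Q$ is infinite and simple, $X=Q/Q_1$ is faithful and infinite. Let $\Gamma$ be a countable dense subgroup of $Q$, with the filtration $\Gamma_n=\Gamma\cap Q_n$, and define $\Delta$ by \eqref{filt}.

By Corollary~\ref{maps}, $\rk(V,\Gamma_1)<1+\beta$ for every $V\le_o\Gamma$. By Lemma~\ref{Drank}(2), $\rk(\Delta_n,\Delta)\le1+\beta$ for all $n$. Let $D_\beta$ be the $(\beta+1)$-CLI group given by Lemma~\ref{completion}.

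Let $\phi$ be a continuous homomorphism from $\Delta$ to a $\beta$-CLI group, and let $\theta$ be the topology on $\Delta$ pulled back by $\phi$. For every $\theta$-open subgroup $V$, Corollary~\ref{maps} and Lemma~\ref{derive} give
$$\rk(\overline{\partial V},Q)\le\rk(\partial V,\Gamma)\le\rk_{\partial\theta}(\partial V,\Gamma)\le\rk_\theta(V,\Delta)<1+\beta.$$
By \eqref{high}, $\overline{\partial V}=Q$, and so $\partial V=\Gamma$. Hence $t_j(\gamma)\to1$ in $\theta$ for every $\gamma\in\Gamma$. By Lemma~\ref{collapse}, $\phi$ is trivial on $\Alt(Y)$. Since $\Delta$ injects continuously into $D_\beta$, the theorem follows.
\end{proof}

Secondly, we use a fixed point of $\Phi$.

\begin{theorem}\label{D}
There is a $2$-CLI group $D$ that has a faithful $2$-short space and has no injective continuous homomorphism to a group in $\mathcal C$.
\end{theorem}

\begin{proof}
Identify $Y=\omega\times X$ with $X$ by any bijection. The operation $\Phi$ is monotone and commutes with unions of increasing sequences. So $\Delta=\bigcup_i\Phi^i(\{1\})$ is a countable subgroup of $\Sym(X)$ with $\Phi(\Delta)=\Delta$. Define
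$$\Delta_0=\Delta,\qquad\Delta_{n+1}=E_n(\Delta_n).$$
By induction, this sequence is decreasing.

We check that it is a filtration. The stabilizer of a point in row $j$ contains $\Delta_{j+2}$. Assume that every conjugate of $\Delta_n$ contains some $\Delta_l$, as is clear for $n=0$. By Lemma~\ref{Econj}, every conjugate of $\Delta_{n+1}$ contains $E_n(V')$ for some $V'\supseteq\Delta_l$ with $l\ge n$. So it contains $\Delta_{l+1}$, which completes the induction. Thus \eqref{filt} holds with $\Gamma=\Delta$ and $\Gamma_n=\Delta_n$, and the preceding lemmas apply.

We claim that $\rk(g\Delta_ng^{-1},\Delta_{n+1})\le1$ for all $n$ and all $g\in\Delta$. This is trivial for $n=0$. The inductive step is Lemma~\ref{Drank}(2) with $l=n+1$ and $\delta=2$; the hypothesis on stabilizers holds by Lemma~\ref{Drank}(1). Hence $\rk(\Delta_n,\Delta)\le2$ for all $n$. Let $D$ be the $2$-CLI group given by Lemma~\ref{completion}.

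The operation $\partial$ can now be iterated, and $\partial^m\Delta_m=\Delta$. We show that every $K\in\mathcal C$ has the following property:
\begin{itemize}
\item[$(*)$] for every $m$, every continuous homomorphism $\phi:\Delta_m\to K$ and every $V\le_oK$, we have $\Alt(X)\subseteq\partial^m(\phi^{-1}(V))$.
\end{itemize}
The trivial group satisfies $(*)$, and $(*)$ passes to closed subgroups. It passes to countable products because $\partial$ preserves finite intersections. It remains to consider a CLI group $K$ with an open subgroup $K_0$ that satisfies $(*)$.

Let $\phi:\Delta_m\to K$ be continuous, and let $\theta$ be the pulled-back topology on $\Delta_m$. By Lemma~\ref{derive}, for each $i\ge m$ the topology $\theta_i=\partial^i\theta$ is a group topology on all of $\Delta$, with basis $\{\partial^i(\phi^{-1}(V)):V\le_oK\}$. Since $K$ is CLI, the same lemma gives $\rk_{\theta_i}(U,\Delta)<\infty$ for every $\theta_i$-open subgroup $U$.

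Choose $l\ge m$ with $\phi(\Delta_l)\subseteq K_0$. Applying $(*)$ for $K_0$ to the restriction of $\phi$ to $\Delta_l$, we see that every $\theta_l$-open subgroup contains $\Alt(X)$. Suppose that $i\ge m$ and that every $\theta_{i+1}$-open subgroup contains $\Alt(X)$. By the definition of $\partial$, we then have $t_j(\gamma)\to1$ in $\theta_i$ for all $\gamma\in\Alt(X)$. By Lemma~\ref{collapse}, every $\theta_i$-open subgroup contains $\Alt(Y)=\Alt(X)$. Descending from $l$ to $m$ proves $(*)$ for $K$.

The case $m=0$ of $(*)$ says that every continuous homomorphism from $\Delta$ to a group in $\mathcal C$ is trivial on $\Alt(X)$. Since $\Delta$ injects continuously into $D$, the theorem follows.
\end{proof}

We can now prove Theorem~\ref{main}(2) and Theorem~\ref{class}, again with a prescribed subgroup.

\begin{theorem}
Let $2\le\alpha<\omega_1$, and let $K$ be an $\alpha$-CLI group with a faithful $\alpha$-short space, for instance the trivial group. There is a simple $\alpha$-CLI group $M_\alpha$, with a closed subgroup isomorphic to $K$, that has no nontrivial continuous homomorphism to a group in $\mathcal C$ or to an L-$\beta$-CLI group with $\beta<\alpha$.
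\end{theorem}

\begin{proof}
The group
$$G=K\times D\times\prod_{2\le\beta<\alpha}(D_\beta)^\omega$$
is $\alpha$-CLI. It acts faithfully on the disjoint union $Y$ of the given spaces of its factors. The spaces of $K$ and $D$ are $\alpha$-short. The remaining factors occur only if $\alpha\ge3$. Every point $y$ in one of their spaces satisfies $\rk(G_{(y)},G)\le2$, so the union of these spaces is $3$-short. Hence $Y$ is $\alpha$-short.

Let $M_\alpha$ be the group $H$ built in Section 3 from $G$ and $Y_n=Y$. By Theorems~\ref{Hrank} and~\ref{simple}, it is simple and $\alpha$-CLI, and it contains $G$ as a closed subgroup. Any nontrivial continuous homomorphism $\phi:M_\alpha\to R$ is therefore injective on $G$.

By Theorem~\ref{D}, $R\notin\mathcal C$. In particular, $R$ is not L-$1$-CLI. Suppose that $R$ is L-$\beta$-CLI with $2\le\beta<\alpha$, and let $R_0$ be an open $\beta$-CLI subgroup of $R$. The open subgroup $G\cap\phi^{-1}(R_0)$ of $G$ contains one of the factors $D_\beta$. So $D_\beta$ injects continuously into $R_0$, contrary to Theorem~\ref{Dbeta}.
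\end{proof}

Theorem~\ref{embed} places every L-$\alpha$-CLI group in a simple $(\alpha+1)$-CLI group, because $X(\mathcal G)$ is $(\alpha+1)$-short for such a group. Our method does not decide whether the rise in level is needed.

\begin{question}
For $\alpha\ge1$, is every L-$\alpha$-CLI group isomorphic to a closed subgroup of a simple L-$\alpha$-CLI group?
\end{question}

\end{document}
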